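\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[total={150mm,225mm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CR}{\mathcal{R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\od}{\overline{d}}
\newcommand{\wb}{{\Downarrow}}
\DeclareMathOperator{\colim}{colim}

\title{Scott distance on injective approach spaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Li and Zhang that the specialization metric of an injective $T_0$ approach space is separated, cocomplete and continuous, and has the given approach distance as its Scott distance. The proof rests on one formula, which produces a regular function from an arbitrary weight. The only cited result it needs is the description of approach spaces by regular functions. The proof that the topological coreflection of the Scott distance lies between the $d$-Scott topology and the generalized Scott topology is also shortened.
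\end{abstract}

\section{Introduction}

In 1972, Scott \cite{Scott} identified the injective $T_0$ spaces with the continuous lattices in their Scott topology. Both sides of this correspondence have quantitative versions: the metric spaces of Lawvere \cite{Lawvere} replace ordered sets, and the approach spaces of Lowen \cite{Lowen} replace topological spaces. Injective approach spaces were described by Hofmann \cite{Hofmann} through a notion of cocompleteness for spaces, and by Gutierres and Hofmann \cite{GH} as continuous lattices with a suitable action of $[0,\infty]$.

Extending a construction of Windels \cite{Windels}, Li and Zhang \cite{LZ} attached a Scott distance to every metric space. Their main theorem \cite[Theorem 5.11]{LZ} says that an injective $T_0$ approach space is a separated, cocomplete and continuous metric space carrying its Scott distance. Yu and Zhang \cite[Theorem 6.10]{YZ} later extended it to approach spaces valued in $[0,1]$ with any continuous t-norm. Only the metric case is considered here.

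The proof in \cite{LZ} establishes the theorem for powers of $[0,\infty]$ and then transports it to their retracts. The first half requires a formula for the Scott distance of an algebraic metric space, the compact elements of a product, the compatibility of Scott distance with powers, and the continuity of Yoneda complete algebraic spaces. The second half requires that contractions correspond to Yoneda continuous maps and that continuity passes to retracts. Both halves depend on the representation of flat weights by forward Cauchy nets.

In this paper, none of these results is used. We keep the first move of Scott and of Li and Zhang, which exhibits the space as a retract of a power. We then use the retraction to write down, for each weight $\phi$, a regular function $\phi^\circ\leq\phi$ (Lemma \ref{key}). Applied to Scott weights, this formula identifies the approach distance. Applied to flat weights, it gives continuity. In each case the conclusion is read off from a chain of inequalities with equal ends.

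Section 3 recalls the Scott distance and shortens the proof of the other result announced in \cite{LZ}, on its topological coreflection. The main theorem is proved in Section 4, which needs nothing from Section 3 except Definition \ref{scott}.

\section{Preliminaries: weights and regular functions}

For $a,b\in[0,\infty]$, let $a\ominus b$ be the least $t\in[0,\infty]$ with $a\leq b+t$. The operation $\ominus$ preserves suprema in the first variable, turns infima into suprema in the second, and satisfies $(a\ominus b)\ominus c=a\ominus(b+c)$. The supremum of the empty subset of $[0,\infty]$ is $0$ and its infimum is $\infty$. Directed sets are nonempty.

A metric \cite{Lawvere} on $X$ is a map $d:X\times X\lra[0,\infty]$ that vanishes on the diagonal and satisfies $d(x,z)\leq d(x,y)+d(y,z)$. It is separated if $d(x,y)=d(y,x)=0$ forces $x=y$. Functions $\phi,\psi:X\lra[0,\infty]$ are called a weight and a coweight, respectively, if for all $x,y$,
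\[\phi(x)\leq d(x,y)+\phi(y),\qquad \psi(y)\leq\psi(x)+d(x,y).\]
For weights $\phi,\phi'$ and a coweight $\psi$, put
\[\od(\phi,\phi')=\sup_x\big(\phi'(x)\ominus\phi(x)\big),\qquad \phi\otimes\psi=\inf_x\big(\phi(x)+\psi(x)\big).\]
These definitions give at once
\begin{equation}\label{yoneda}
\od(d(-,y),\phi)=\phi(y)=\phi\otimes d(y,-),\qquad d(-,y)\otimes\psi=\psi(y).
\end{equation}

\begin{defn}(\cite{BBR,Vickers})
A point $c$ is a colimit of a weight $\phi$ if $d(c,z)=\od(\phi,d(-,z))$ for all $z$. The space is cocomplete if all weights have colimits. A weight $\phi$ is flat if $\inf\phi=0$ and the map $\phi\otimes-$ preserves binary maxima of coweights.
\end{defn}

\begin{defn}(\cite{BBR,Wagner})
A net $\{x_i\}_i$ is forward Cauchy if $\sup_{j\geq i}d(x_i,x_j)$ tends to $0$. A Yoneda limit of such a net is a point $x$ with $d(x,y)=\limsup_i d(x_i,y)$ for all $y$. The space is Yoneda complete if all forward Cauchy nets have Yoneda limits.
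\end{defn}

Colimits and Yoneda limits are unique in a separated space, since there $d(x,-)$ determines $x$.

\begin{defn}(\cite{KW}; see \cite[Definition 5.3]{LZ})
A Yoneda complete metric space is continuous if the map $\colim$, defined on flat weights, has a left adjoint. That is, each point $x$ has a flat weight $\wb x$ such that
\begin{equation}\label{adjoint}
\od(\wb x,\phi)=d(x,\colim\phi)\quad\text{for every flat weight }\phi.
\end{equation}
\end{defn}

The map $\wb$ is automatically non-expansive: \eqref{adjoint} gives $d(y,\colim\wb y)=0$, and hence $\od(\wb x,\wb y)=d(x,\colim\wb y)\leq d(x,y)$.

An approach distance \cite{Lowen} on $X$ is a map $\delta:X\times2^X\lra[0,\infty]$ with
\begin{gather*}
\delta(x,\{x\})=0,\qquad\delta(x,\varnothing)=\infty,\qquad \delta(x,A\cup B)=\min\{\delta(x,A),\delta(x,B)\},\\
\delta(x,A)\leq\delta(x,B)+\sup_{b\in B}\delta(b,A).
\end{gather*}
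A map $e$ between approach spaces is a contraction if $\delta(e(x),e(A))\leq\delta(x,A)$ for all $x$ and $A$, and an embedding if equality always holds. A function $f:X\lra[0,\infty]$ is regular if $f(x)\leq\delta(x,A)+\sup f(A)$ for all $x$ and $A$. The set of regular functions is denoted by $\CR X$.

Call a subset of $[0,\infty]^X$ \emph{stable} if it is closed under arbitrary suprema, binary minima, and the operations $f\mapsto f+s$ and $f\mapsto f\ominus s$ for $s\in[0,\infty]$. A stable set contains all constants.

\begin{thm}{\rm(\cite{Lowen})}\label{lowen}
For an approach space $(X,\delta)$, the set $\CR X$ is stable, contains each $\delta(-,A)$, and
\begin{equation}\label{recover}
\delta(x,A)=\sup\{f(x)\mid f\in\CR X,\ f|_A=0\}.
\end{equation}
Every stable subset of $[0,\infty]^X$ is the set of regular functions of an approach distance on $X$. A map $e:X\lra Y$ is a contraction if and only if $f\circ e\in\CR X$ for all $f\in\CR Y$.
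\end{thm}

The specialization metric of $(X,\delta)$ is $d(x,y)=\delta(x,\{y\})$, and $\Omega(X,\delta)$ stands for $(X,d)$. Regular functions are weights of $(X,d)$, and $d(-,y)$ is one of them. Therefore
\begin{equation}\label{metric}
d(x,y)=\sup_{f\in\CR X}\big(f(x)\ominus f(y)\big).
\end{equation}
The space $(X,\delta)$ is $T_0$ if $d$ is separated. It is injective if contractions into it extend along all embeddings.

\section{The Scott distance and its topological coreflection}

\begin{defn}(\cite{LZ,Wagner})\label{scott}
A weight $\phi$ of a metric space $(X,d)$ is a Scott weight if $\phi(x)\leq\limsup_i\phi(x_i)$ whenever $x$ is a Yoneda limit of a forward Cauchy net $\{x_i\}_i$. The Scott distance of $(X,d)$ is the approach distance
\[\sigma(x,A)=\sup\{\phi(x)\mid\phi\text{ is a Scott weight},\ \phi|_A=0\},\]
and $\Sigma(X,d)$ stands for $(X,\sigma)$.
\end{defn}

Three topologies on $(X,d)$ are compared in \cite{LZ}. The $c$-Scott topology is the topological coreflection of $\sigma$: a set $A$ is closed if $\sigma(x,A)>0$ for all $x\notin A$. In the generalized Scott topology \cite{BBR}, a set $U$ is open if each forward Cauchy net $\{x_i\}_i$ with a Yoneda limit in $U$ admits an index $i$ and an $\varepsilon>0$ such that $y\in U$ whenever $j\geq i$ and $d(x_j,y)<\varepsilon$. For the third, preorder the set $X\times[0,\infty)$ of formal balls by
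\[(x,s)\sqsubseteq(y,t)\iff d(x,y)+t\leq s.\]
The closed sets of the $d$-Scott topology \cite{Goubault} are the sets $\{x\mid(x,0)\in F\}$, where $F$ is a lower set of formal balls closed under existing directed joins.

The proof below follows the plan of \cite{LZ} and uses the same function $\phi$. It is shorter because the join of the directed set $D$ can be computed directly, without passing to a second net.

\begin{thm}{\rm(\cite[Theorem 3.19]{LZ})}
On any metric space, $d$-Scott open sets are $c$-Scott open, and $c$-Scott open sets are generalized Scott open.
\end{thm}

\begin{proof}
Let $F$ be a lower set of formal balls closed under directed joins, and put $\phi(x)=\inf\{s\mid(x,s)\in F\}$. This is a weight because $F$ is a lower set. Suppose that $a$ is a Yoneda limit of a forward Cauchy net $\{x_i\}_i$ and that $\beta=\limsup_i\phi(x_i)$ is finite. We claim that $(a,\beta)\in F$.

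Let $D$ consist of the formal balls that, for some $t>\beta$, lie below $(x_i,t)$ for all large $i$. For each real $t>\beta$, the ball $(x_i,t)$ is eventually in $F$ by the choice of $\beta$, and eventually in $D$ because the net is forward Cauchy. So $D$ is a directed subset of $F$. Moreover, $(z,s)$ is an upper bound of $D$ if and only if, for each $t>\beta$, eventually $d(x_i,z)+s\leq t$. This says $d(a,z)+s\leq\beta$. Thus $(a,\beta)$ is a join of $D$, which proves the claim.

The claim shows that $\phi$ is a Scott weight. Applied to constant nets, it shows that $\{x\mid(x,0)\in F\}=\phi^{-1}(0)$. This set is $c$-Scott closed, since $\sigma(x,\phi^{-1}(0))\geq\phi(x)$.

Now let $U$ be $c$-Scott open and let $x\in U$ be a Yoneda limit of a forward Cauchy net $\{x_i\}_i$. There are a Scott weight $\phi$ vanishing outside $U$ and an $\varepsilon>0$ with $\phi(x)>2\varepsilon$. Choose $i$ with $\phi(x_i)>2\varepsilon$ and $\sup_{j\geq i}d(x_i,x_j)\leq\varepsilon$. If $j\geq i$ and $d(x_j,y)<\varepsilon$, then $2\varepsilon<\phi(x_i)\leq2\varepsilon+\phi(y)$, so $y\in U$.
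\end{proof}

\section{Scott distance on injective approach spaces}

Throughout this section, $(X,\delta)$ is an injective $T_0$ approach space and $d$ is its specialization metric. Let $P=[0,\infty]^{\CR X}$, with order and operations taken coordinatewise, and with the metric
\[\rho(u,v)=\sup_{f\in\CR X}\big(u(f)\ominus v(f)\big).\]
Then $\rho(u,v)=0$ exactly when $u\leq v$, and the rules for $\ominus$ give
\begin{equation}\label{rules}
\begin{gathered}
\rho(\sup_j v_j,w)=\sup_j\rho(v_j,w),\qquad \rho(w,\inf_j v_j)=\sup_j\rho(w,v_j),\\
\rho(v\ominus s,w)=\rho(v,w)\ominus s.
\end{gathered}
\end{equation}
Identify $x\in X$ with the vector $f\mapsto f(x)$. By \eqref{metric} and the $T_0$ property, this makes $X$ a subset of $P$ on which $\rho$ agrees with $d$.

Injectivity is used only in the following lemma.

\begin{lem}\label{retraction}
There is a map $r:P\lra X$ that fixes $X$ pointwise and satisfies:
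\begin{enumerate}[label={\rm(\arabic*)}]\setlength{\itemsep}{0pt}
\item $d(r(u),r(v))\leq\rho(u,v)$ for all $u,v\in P$;
\item $f(r(\sup D))=\sup_{v\in D}f(r(v))$ for all $f\in\CR X$ and all directed $D\subseteq P$.
\end{enumerate}
\end{lem}

\begin{proof}
Make $P$ an approach space by taking for $\CR P$ the least stable set containing the coordinate functions. Since $\CR X$ is stable, the restrictions to $X$ of the members of $\CR P$ are exactly the members of $\CR X$. By \eqref{recover}, the inclusion $X\subseteq P$ is an embedding. So the identity of $X$ extends to a contraction $r:P\lra X$.

The weights of $(P,\rho)$ that preserve directed suprema form a stable set containing the coordinate functions. Hence every member of $\CR P$ is such a weight, and in particular so is $f\circ r$ for each $f\in\CR X$. This gives (2), and it gives (1) by \eqref{metric}.
\end{proof}

Fix such an $r$. Let $K$ be the set of vectors in $P$ with all coordinates finite and only finitely many nonzero. These play the part that finite sets play in a powerset in \cite{Scott}. For $x\in X$, the set
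\[K_x=\{k\in K\mid k\leq x\}\]
is directed and has supremum $x$.

\begin{lem}\label{net}
For each $x\in X$, the net $\{r(k)\}_{k\in K_x}$ is forward Cauchy with Yoneda limit $x$. The weight $\wb x=\inf_{k\in K_x}d(-,r(k))$ is flat, and for every weight $\phi$,
\[\od(\wb x,\phi)=\sup_{k\in K_x}\phi(r(k)).\]
\end{lem}

\begin{proof}
If $k\leq l$, then $d(r(k),r(l))=0$ by Lemma \ref{retraction}(1). So the net is forward Cauchy, weights increase along it, and coweights decrease along it. Lemma \ref{retraction}(2) with $f=d(-,y)$ gives
\begin{equation}\label{limit}
d(x,y)=\sup_{k\in K_x}d(r(k),y),
\end{equation}
so $x$ is a Yoneda limit. The formula for $\od(\wb x,\phi)$ follows from \eqref{yoneda}, and so does $\wb x\otimes\psi=\inf_{k\in K_x}\psi(r(k))$ for each coweight $\psi$. Infima of decreasing nets commute with binary maxima, and $\wb x$ vanishes at $r(0)$. Hence $\wb x$ is flat.
\end{proof}

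The next lemma carries the proof. Functions of the form $s\ominus d(b,-)$, with $b$ a compact element of an algebraic metric space, occur in \cite{Windels} and \cite[Lemma 4.5]{LZ}. Here their centers are taken in $K$, which need not lie in $X$.

\begin{lem}\label{key}
For every weight $\phi$ of $(X,d)$, the function
\[\phi^\circ(x)=\sup_{k\in K}\big(\phi(r(k))\ominus\rho(k,x)\big)\]
is regular on $(X,\delta)$, and for all $x\in X$,
\[\sup_{k\in K_x}\phi(r(k))\leq\phi^\circ(x)\leq\phi(x).\]
\end{lem}

\begin{proof}
For $a,s\in[0,\infty]$ and $t<\infty$, one has $s\ominus(t\ominus a)=\min\{s,(a+s)\ominus t\}$, as the cases $a\geq t$ and $a<t$ show. Hence, for $k\in K$,
\[s\ominus\rho(k,x)=\min\Big\{s,\ \min_{f:\,k(f)>0}\big((f(x)+s)\ominus k(f)\big)\Big\}.\]
This is a finite minimum of regular functions of $x$. So $\phi^\circ$ is a supremum of regular functions and is regular. The first inequality holds because $\rho(k,x)=0$ for $k\in K_x$. The second holds because $\phi(r(k))\leq d(r(k),x)+\phi(x)\leq\rho(k,x)+\phi(x)$ for all $k\in K$.
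\end{proof}

\begin{thm}{\rm(\cite[Theorem 5.11]{LZ})}\label{main}
For every injective $T_0$ approach space $(X,\delta)$, the metric space $\Omega(X,\delta)$ is separated, cocomplete and continuous, and $\Sigma\Omega(X,\delta)=(X,\delta)$.
\end{thm}

\begin{proof}
Separatedness is the $T_0$ property. The rest is divided into four steps.

\textbf{Step 1}. $(X,d)$ is Yoneda complete, and regular functions are Scott weights. Given a forward Cauchy net $\{x_i\}_i$, form $u_i=\inf_{j\geq i}x_j$ and $u=\sup_iu_i$ in $P$, and let $c=r(u)$. Then
\[d(x_i,c)\leq\rho(x_i,u)\leq\rho(x_i,u_i)=\sup_{j\geq i}d(x_i,x_j)\lra0.\]
Since $d(r(u_i),x_j)=0$ for $j\geq i$, Lemma \ref{retraction}(2) gives, for every regular $f$,
\[f(c)=\sup_if(r(u_i))\leq\liminf_if(x_i)\leq\limsup_if(x_i)\leq f(c),\]
where the last inequality comes from $f(x_i)\leq d(x_i,c)+f(c)$. Thus $f(x_i)$ tends to $f(c)$. Taking $f=d(-,y)$ shows that $c$ is a Yoneda limit of the net. It is the only one, so every regular $f$ is a Scott weight.

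\textbf{Step 2}. $\delta$ is the Scott distance of $(X,d)$. If $\phi$ is a Scott weight, Lemmas \ref{net} and \ref{key} give
\[\phi(x)\leq\sup_{k\in K_x}\phi(r(k))\leq\phi^\circ(x)\leq\phi(x).\]
So $\phi=\phi^\circ$ is regular. Together with Step 1, this shows that the Scott weights are exactly the regular functions. By \eqref{recover}, $\sigma=\delta$.

\textbf{Step 3}. $(X,d)$ is cocomplete. This is the usual argument for a retract. Given a weight $\phi$, form $v_y=y\ominus\phi(y)$ for $y\in X$ and $v=\sup_yv_y$ in $P$, and let $c=r(v)$. By \eqref{rules}, for all $z\in X$,
\[d(c,z)\leq\rho(v,z)=\sup_y\big(d(y,z)\ominus\phi(y)\big)=\od(\phi,d(-,z)).\]
Also,
\begin{equation}\label{upper}
d(y,c)\leq\rho(y,v)\leq\rho(y,v_y)\leq\phi(y).
\end{equation}
Hence $d(y,z)\leq\phi(y)+d(c,z)$ for all $y$, that is, $\od(\phi,d(-,z))\leq d(c,z)$. So $c=\colim\phi$.

\textbf{Step 4}. $(X,d)$ is continuous. Let $\phi$ be flat, and keep the notation of Step 3. We first show that $\phi^\circ(c)=0$.

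For $y\in X$, put $a=\phi(y)$. The coweight $\rho(v_y,-)=d(y,-)\ominus a$ of $(X,d)$ satisfies $\phi\otimes\rho(v_y,-)=0$. Indeed, if $a=\infty$, this coweight is $0$, and $\inf\phi=0$. If $a<\infty$, flatness and \eqref{yoneda} give
\[a+\phi\otimes(d(y,-)\ominus a)=\phi\otimes\max\{d(y,-),a\}=\max\{\phi(y),a\}=a.\]
For a nonempty finite set $E\subseteq X$, let $v_E=\max_{y\in E}v_y$. Using flatness once more,
\[\phi(r(v_E))=\phi\otimes d(r(v_E),-)\leq\phi\otimes\rho(v_E,-)=\max_{y\in E}\ \phi\otimes\rho(v_y,-)=0.\]
The vectors $v_E$ form a directed set with supremum $v$. As $\phi^\circ$ is regular and $\phi^\circ\leq\phi$, Lemma \ref{retraction}(2) yields $\phi^\circ(c)=\sup_E\phi^\circ(r(v_E))=0$.

Now \eqref{limit}, \eqref{upper} and Lemma \ref{key} give, for every $x\in X$,
\[d(x,c)=\sup_{k\in K_x}d(r(k),c)\leq\sup_{k\in K_x}\phi(r(k))\leq\phi^\circ(x)\leq d(x,c)+\phi^\circ(c)=d(x,c).\]
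By Lemma \ref{net}, the weight $\wb x$ is flat and $\od(\wb x,\phi)=\sup_{k\in K_x}\phi(r(k))$. Therefore $\od(\wb x,\phi)=d(x,\colim\phi)$, which is \eqref{adjoint}.
\end{proof}

The same lemma expresses the approach distance through the metric and the retraction.

\begin{cor}
For all $x\in X$ and $A\subseteq X$,
\[\delta(x,A)=\sup_{k\in K_x}\inf_{a\in A}d(r(k),a).\]
\end{cor}

\begin{proof}
Let $\phi=\inf_{a\in A}d(-,a)$. Then $\delta(-,A)\leq\phi$, and the regular function $\phi^\circ$ vanishes on $A$. By Lemma \ref{retraction}(2), Lemma \ref{key} and \eqref{recover},
\[\delta(x,A)=\sup_{k\in K_x}\delta(r(k),A)\leq\sup_{k\in K_x}\phi(r(k))\leq\phi^\circ(x)\leq\delta(x,A).\qedhere\]
\end{proof}

The converse of Theorem \ref{main} is false. With the metric $d(a,b)=b\ominus a$, the space $[0,\infty]$ is separated, cocomplete and continuous, but its Scott distance is not injective \cite[Example 5.10]{LZ}.

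\end{document}
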